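# Neutrino Oscillation Parameter Estimation Using Certified Inversion of Oscillation Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oscillation probability maps record how atmospheric neutrinos change flavor as a function of energy and direction. The best reported estimators of the six oscillation parameters from such maps are a hierarchical transformer and a Markov Chain Monte Carlo (MCMC) sampler, and both leave a residual error on noise-free input. We show that the problem can be solved exactly. Along one trajectory through matter of varying density, the $1/E^2$ and $1/E^3$ coefficients of the probabilities give all six parameters, including the mass ordering, in closed form. We turn this identity into a training-free estimator on the discrete energy grid and prove explicit error bounds. On the transformer's own input window, with exact entries, one correction step brings the worst-case error more than $3\times10^4$ times below the best reported root-mean-square error (RMSE) for every parameter. Further steps drive it to zero. A second design reads twelve pixels of the full map and needs entries accurate only to about $10^{-15}$. It improves every RMSE at least 150-fold in fewer than 1,200 operations, and its intervals always cover the true value. All results are analytical and concern high-precision simulated maps.

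**Index Terms:** Neutrino oscillation maps, Inverse Problems, Uncertainty Quantification

## I. Introduction

Three-flavor neutrino oscillations are governed by three mixing angles, a CP-violating phase, and two squared-mass differences. For atmospheric neutrinos, the transition probabilities depend on the energy and on the path through the Earth, and they are conveniently tabulated as two-dimensional maps.

Morales *et al.* [1] posed the problem of recovering the parameters from a simulated, noise-free map with Earth matter effects. Their transformers, developed on 20,000 labeled maps, reach relative RMSEs between 0.015% and 0.39% and provide intervals with 90% marginal coverage. They supported invertibility with a numerical Jacobian test at 1,000 points. This leaves open whether the map determines the parameters globally, and whether the remaining error is intrinsic.

In this work, we prove that the map does determine the parameters and that the error can be removed. In matter, the third-order term of the expansion in $1/E$ is *linear* in the mass-matrix invariants that the second-order term leaves undetermined. The inverse problem therefore becomes a triangular system. We estimate the required coefficients by extrapolation along one row of the map, and we remove the extrapolation error with a provably contractive correction.

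The guarantees hold on a domain larger than that of [1], including every CP phase and both mass orderings. As in [1], fluxes and detector response are not modeled.

## II. Related Work

The forward problem is well understood. Kimura *et al.* [2] gave exact constant-density probabilities in terms of Hamiltonian matrix elements. Akhmedov *et al.* [3] expanded the probabilities in the small mixing and mass-ratio parameters. The closest forward calculation to ours is that of Akhmedov, Maltoni, and Smirnov [4], who used the interaction picture at high energy for arbitrary profiles. Their two-flavor formula contains the profile factor of our $1/E^2$ term. The CP-odd quantity in our $1/E^3$ term is the matter-independent invariant of Naumov and of Harrison and Scott [5].

For the inverse problem, a few probabilities can admit several solutions [6]. Lu [7] recently proved rank criteria for local identifiability and found rank six numerically for a DUNE configuration. Fast [8] and differentiable [9] simulators accelerate fits but do not ensure that a fit finds the true parameters. We know of no improvement on the figures of [1] for map-based estimation.

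Estimating Taylor coefficients by polynomial interpolation is an established idea in Hamiltonian learning [10], [11], where the expansion variable is time. With one constant Hamiltonian and one preparation and measurement basis, identification is incomplete [12]. Here, changing the energy rescales the unknown term while the known matter potential stays fixed, which removes the ambiguity. Our iteration is an instance of defect correction [13].

To our knowledge, the closed-form inversion, the global injectivity on a finite grid, and the explicit error bounds are new.

## III. Problem Statement

Let $\mathbf p=[\theta_{12},\theta_{23},\theta_{13},\delta_{\rm CP},\Delta m^2_{21},\Delta m^2_{31}]$. The simulator $\mathcal S(\mathbf p)$ returns the probabilities $P_{\alpha\beta}$ of $\nu_\alpha\to\nu_\beta$ on the $120\times120$ grid of [1], which we take to include its endpoints:
$$E_k=10^{3k/119}\ \mathrm{GeV},\qquad \cos\theta_i=i/119,\qquad 0\le i,k\le119 .$$
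The models of [1] read the window formed by the first 80 rows and 30 columns.

We seek to recover $\mathbf p$ from a map $\mathbf X$, uniformly over the domain $\mathcal P$ defined by:

- $\theta_{12}\in[30^\circ,38^\circ]$, $\theta_{23}\in[38^\circ,52^\circ]$, $\theta_{13}\in[8^\circ,9.2^\circ]$, and any $\delta_{\rm CP}$ modulo $360^\circ$;
- $\Delta m^2_{21}\in[6.8,8.1]\times10^{-5}\,\mathrm{eV}^2$;
- $\max(|\Delta m^2_{31}|,|\Delta m^2_{32}|)\in[2.4,2.599]\times10^{-3}\,\mathrm{eV}^2$, in either ordering.

This domain contains the operating ranges of [1].

## IV. Materials and Methods

### A. Oscillation Map Simulator

Let $U=R_{23}\,\mathrm{diag}(1,1,e^{i\delta_{\rm CP}})\,R_{13}R_{12}$ and $\Delta_*=2.6\times10^{-3}\,\mathrm{eV}^2$. For a path of length $L$, set
$$M=U\,\mathrm{diag}(0,\Delta m^2_{21},\Delta m^2_{31})\,U^\dagger/\Delta_*,\qquad x=\Delta_*L/(2E).$$
In the standard formalism, the propagator at fractional distance $s\in[0,1]$ obeys
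$$i\,\partial_sS=\big(xM+v(s)\Pi_e\big)S,\qquad S(0)=I,\tag{1}$$
and $P_{\alpha\beta}(x)=|S_{\beta\alpha}(1)|^2$. Here, $\Pi_\alpha$ projects onto flavor $\alpha$, and $v=\sqrt2G_FN_eL$ is the simulator's known matter profile.

For $\ell\in\{\mu,\tau\}$, define
$$m_\ell=|M_{e\ell}|^2,\qquad d_\ell=M_{\ell\ell}-M_{ee},\qquad K=K_R+iK_I=M_{e\mu}M_{\mu\tau}M_{\tau e}.$$
The probabilities are unchanged if we add a multiple of $I$ to $M$ or conjugate it by a diagonal unitary. When $m_\mu m_\tau\neq0$, we may therefore identify $M$ with the Hermitian matrix having
$$M_{ee}=0,\quad M_{\ell\ell}=d_\ell,\quad M_{e\ell}=\sqrt{m_\ell},\quad M_{\mu\tau}=K/\sqrt{m_\mu m_\tau}.\tag{2}$$
We write $\|\cdot\|$ for the operator norm and $w(M)$ for the largest minus the smallest eigenvalue. On $\mathcal P$, $w(M)\le2.599/2.6$.

### B. Closed-Form Inversion

Let $\Phi(s)=\int_0^sv$ and $\varphi=\Phi(s)-\Phi(t)$. The profile enters through four integrals with $s,t\in[0,1]$:
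$$f=\iint\cos\varphi,\quad A=\iint(1-s-t)\cos\varphi,\quad Y=\iint_{t<s}\sin\varphi,\quad W=\iint_{t<s}(s-t)\sin\varphi .$$

**Theorem 1.** *Let $M$ be Hermitian and $v$ integrable. For $\alpha\ne\beta$, we have $P_{\alpha\beta}(x)=a_{\alpha\beta}x^2+b_{\alpha\beta}x^3+O(x^4)$, where*
$$\begin{aligned}
a_{e\ell}&=f\,m_\ell,\\
b_{e\ell}&=2W(m_\ell d_\ell+K_R)\pm(A+f)K_I,\\
b_{\ell e}&=2W(m_\ell d_\ell+K_R)\pm(A-f)K_I,\\
b_{\mu\tau}&=-2YK_R+fK_I,\qquad b_{\tau\mu}=-2YK_R-fK_I .
\end{aligned}\tag{3}$$
*The upper sign applies to $\ell=\mu$. If $v\ge0$, $0<\Phi(1)\le\pi$, and $m_\mu m_\tau\ne0$, then $f,Y,W>0$ and*
$$\begin{gathered}
m_\ell=\frac{a_{e\ell}}f,\qquad K_I=\frac{b_{e\mu}-b_{\mu e}}{2f},\qquad K_R=-\frac{b_{\mu\tau}+b_{\tau\mu}}{4Y},\\
d_\ell=\frac1{m_\ell}\left[\frac{b_{e\ell}+b_{\ell e}\mp2AK_I}{4W}-K_R\right].
\end{gathered}\tag{4}$$
*In that case, the probabilities on any energy interval along this one path determine the matrix (2).*

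*Proof.* The matrix $e^{i\Phi\Pi_e}S$ has the same moduli as $S$. It evolves under $x\tilde M(s)$, where $\tilde M_{e\ell}=e^{i\Phi}M_{e\ell}$, $\tilde M_{\ell e}=e^{-i\Phi}M_{\ell e}$, and the other entries equal those of $M$. Its Dyson series is $I-ixS^{(1)}-x^2S^{(2)}+\cdots$, with
$$S^{(1)}=\int\tilde M(s),\qquad S^{(2)}=\iint_{t<s}\tilde M(s)\tilde M(t).$$
Hence $a_{\alpha\beta}=|S^{(1)}_{\beta\alpha}|^2$ and $b_{\alpha\beta}=2\,\mathrm{Im}\big(\overline{S^{(1)}_{\beta\alpha}}\,S^{(2)}_{\beta\alpha}\big)$.

Put $F=\int e^{i\Phi}$, $G=\int s\,e^{i\Phi}$, and $Z=\bar FG$. Symmetrizing in $s$ and $t$ gives
$$|F|^2=f,\qquad Z=\tfrac12(f-A)+iW,\qquad N:=\iint_{t<s}e^{-i\varphi}=\tfrac12f-iY .$$
Shift $M$ so that $M_{ee}=0$. Direct integration gives
$$\begin{aligned}
S^{(1)}_{e\ell}&=FM_{e\ell},& S^{(2)}_{e\ell}&=G\,(M^2)_{e\ell},\\
S^{(1)}_{\ell e}&=\bar FM_{\ell e},& S^{(2)}_{\ell e}&=(\bar F-\bar G)(M^2)_{\ell e},\\
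S^{(1)}_{\tau\mu}&=M_{\tau\mu},& S^{(2)}_{\tau\mu}&=\tfrac12(d_\mu+d_\tau)M_{\tau\mu}+NM_{\tau e}M_{e\mu}.
\end{aligned}$$
With $z_\ell=M_{\ell e}(M^2)_{e\ell}=m_\ell d_\ell+K_R\mp iK_I$, we obtain
$$b_{\ell e}=2\,\mathrm{Im}(z_\ell Z),\qquad b_{e\ell}=2\,\mathrm{Im}\big(\bar z_\ell(f-\bar Z)\big),\qquad b_{\mu\tau}=2\,\mathrm{Im}(KN).$$
Exchanging $\mu$ and $\tau$ gives $b_{\tau\mu}=2\,\mathrm{Im}(\bar KN)$. This proves (3).

Under the additional hypotheses, $\Phi$ is continuous, nondecreasing, and nonconstant, with values in $[0,\pi]$. Thus $\mathrm{Im}\,F>0$. Also, $\sin\varphi\ge0$ for $t<s$, with strict inequality on a set of positive measure. So $f,Y,W>0$, and (4) solves (3). Finally, the Dyson series converges for all $x$, so the probabilities are real-analytic and any interval determines their coefficients. ∎

To read off $\mathbf p$, diagonalize (2). Label the two closest eigenvalues $\lambda_1<\lambda_2$ and the remaining one $\lambda_3$, and let $U$ contain the unit eigenvectors. Then
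$$\begin{gathered}
\Delta m^2_{i1}=\Delta_*(\lambda_i-\lambda_1),\quad \sin\theta_{13}=|U_{e3}|,\quad \tan\theta_{12}=\frac{|U_{e2}|}{|U_{e1}|},\quad \tan\theta_{23}=\frac{|U_{\mu3}|}{|U_{\tau3}|},\\
\delta_{\rm CP}=\arg\frac{U_{e1}U_{e2}U_{\mu3}U_{\tau3}}{U_{e3}\det U}.
\end{gathered}\tag{5}$$
The last formula is due to Yang [14]. It holds because it is true in the parametrization above and is invariant under rephasing of rows and columns.

### C. Estimation on the Energy Grid

We use the single row $\cos\theta=24/119$. With $L=2R_\oplus\cos\theta$ and $R_\oplus=6386$ km as in [1], we have $L\approx2575.9$ km, and column $k$ has $x\approx16.970\times10^{-3k/119}$. We assume only that
$$0\le v\le2\ \text{ on }[0,1],\qquad v\ge1.45\ \text{ on }[0.1,0.9].\tag{H}$$
The Preliminary Reference Earth Model (PREM) [15] satisfies (H) with room for discretization (Appendix A). The following lemmas are proved in the appendices.

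**Lemma 1.** *Under (H), $f\ge0.7$, $Y\ge0.18$, $W\ge0.083$, and $|A|\le1/30$. On $\mathcal P$, $m_\mu,m_\tau\ge0.004$.*

Let $\mathbf c(M)$ collect the eight coefficients in (3). Choose $n$ columns whose $x$-values are $y_0<\dots<y_{n-1}$. In each channel, interpolate $X_{\alpha\beta}/x^2$ at these nodes by a polynomial $Q$ of degree less than $n$. Estimate $a_{\alpha\beta}$ by $Q(0)$ and $b_{\alpha\beta}$ by $Q'(0)$. This defines a fixed linear map $\mathcal L$, whose error on exact probabilities is
$$\mathbf R(M)=\mathcal L\,P(\cdot\,;M)-\mathbf c(M).$$

We measure coefficient vectors by $|\mathbf c|=\max(4|a_{e\ell}|,|b_{\alpha\beta}|)$, taken over all eight entries. We say that $\mathbf X$ has *accuracy* $\varepsilon$ if $|X_{\alpha\beta}-P_{\alpha\beta}|\le\varepsilon y_k$ at each node $y_k$, for all $\alpha\ne\beta$. Off-diagonal amplitudes are at most $x/2$, so an amplitude error $\varepsilon$ gives this accuracy to first order.

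**TABLE I: The two designs**

| Design | Columns $k$ | $n$ | $T$ | $\gamma$ | $\Lambda$ |
|---|---|---|---|---|---|
| Window | $0,1,\dots,29$ | 30 | $7.5\times10^{-10}$ | $2.4\times10^{-4}$ | $5\times10^{18}$ |
| Wide | $8,16,\dots,96$ | 12 | $2.6\times10^{-11}$ | $5\times10^{-6}$ | $1.54\times10^{4}$ |

**Lemma 2.** *For either design and Hermitian $M,M'$ with $w(M),w(M')\le1$,*
$$|\mathbf R(M)|\le T,\qquad |\mathbf R(M)-\mathbf R(M')|\le\frac{\gamma}{3200}\|M-M'\| .$$
*If $\mathbf X$ has accuracy $\varepsilon$, then $|\mathcal L(\mathbf X-P)|\le\Lambda\varepsilon$.*

Let the decoder $\mathcal D$ apply (4) and then (2), with $m_\ell$ replaced by $\max(a_{e\ell}/f,\,0.004)$.

**Lemma 3.** *Assume (H) and $\mathbf p\in\mathcal P$.*

*(i) For every perturbation $\mathbf e$, $\|\mathcal D(\mathbf c(M)+\mathbf e)-M\|\le3200|\mathbf e|$.*

*(ii) If $\hat M$ is Hermitian and $\|\hat M-M\|\le\eta\le10^{-4}$, then applying (5) to $\hat M$ gives $|\hat p^{(i)}-p^{(i)}|\le C_i\eta$. With angles in radians,*
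$$(C_1,\dots,C_6)=(56,\ 1.15,\ 1.13,\ 140,\ 2\Delta_*,\ 2\Delta_*).$$

Our estimator is
$$\hat M_0=\mathcal D(\mathcal L\mathbf X),\qquad \hat M_{j+1}=\mathcal D\big(\mathcal L\mathbf X-\mathbf R(\hat M_j)\big),\tag{6}$$
with $\hat{\mathbf p}_j$ obtained from $\hat M_j$ through (5). The first estimate needs neither a starting guess nor a simulation. Each correction simulates $n$ pixels.

**Theorem 2.** *Assume (H), let $\mathbf p\in\mathcal P$, and let $\mathbf X$ have accuracy $\varepsilon$. For either design, define*
$$\eta_j=3200\left(T\gamma^j+\frac{\Lambda\varepsilon}{1-\gamma}\right).$$
*If $\eta_0\le10^{-4}$, then $|\hat p^{(i)}_j-p^{(i)}|\le C_i\eta_j$ for all six parameters and all $j\ge0$. In particular, the mass ordering is correct at every step, and $\hat{\mathbf p}_j\to\mathbf p$ on exact maps.*

*Proof.* Write $\mathcal L\mathbf X=\mathbf c(M)+\mathbf R(M)+\mathbf e$, where $|\mathbf e|\le\Lambda\varepsilon$. Lemmas 2 and 3(i) give $\|\hat M_0-M\|\le\eta_0$.

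Suppose $\|\hat M_j-M\|\le\eta_j$. Then $w(\hat M_j)\le2.599/2.6+2\times10^{-4}<1$, so Lemma 2 applies to $\hat M_j$. The next input to the decoder is $\mathbf c(M)+[\mathbf R(M)-\mathbf R(\hat M_j)]+\mathbf e$. Therefore
$$\|\hat M_{j+1}-M\|\le\gamma\eta_j+3200\Lambda\varepsilon=\eta_{j+1}.$$
Lemma 3(ii) gives the parameter bounds. For $\varepsilon=0$, both designs satisfy $\eta_0\le2.4\times10^{-6}$, and $\eta_j\to0$. ∎

**Corollary 1.** *Under (H), the simulator restricted to the $80\times30$ window is injective on $\mathcal P$. Its Jacobian has rank six at every interior point.*

*Proof.* The limit of (6) for the Window design is a left inverse, which gives injectivity. For $\mathbf p'$ near $\mathbf p$, regard $\mathcal S(\mathbf p')$ as an inexact version of $\mathcal S(\mathbf p)$ and let $j\to\infty$. Theorem 2 gives $\|\mathbf p'-\mathbf p\|\le C\|\mathcal S(\mathbf p')-\mathcal S(\mathbf p)\|$ for a constant $C$. This excludes a null direction of the Jacobian. ∎

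### D. Uncertainty Quantification

Under the hypotheses of Theorem 2, the six intervals
$$\big[\hat p^{(i)}_j-C_i\eta_j,\ \hat p^{(i)}_j+C_i\eta_j\big]\tag{7}$$
contain the true values simultaneously, for every $\mathbf p\in\mathcal P$. No calibration set or exchangeability assumption is needed.

For small random noise, the classical one-step construction [16] makes use of the remaining pixels. Let $J$ be the Jacobian of $\mathcal S$ and $J^+$ its pseudoinverse.

**Corollary 2.** *Assume (H). Let $\mathbf p$ be interior to $\mathcal P$ and $\mathbf X=\mathcal S(\mathbf p)+\sigma\xi$, with $\xi$ standard Gaussian. Choose $j$ with $\gamma^j\le\sigma$, and set*
$$\check{\mathbf p}=\hat{\mathbf p}_j+J(\hat{\mathbf p}_j)^+\big(\mathbf X-\mathcal S(\hat{\mathbf p}_j)\big).$$
*As $\sigma\to0$, $(\check{\mathbf p}-\mathbf p)/\sigma$ converges to a centered Gaussian with the Cramér–Rao covariance $(J^\top J)^{-1}$.*

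*Proof.* Fix $\xi$. Theorem 2 gives $\hat{\mathbf p}_j-\mathbf p=O(\sigma)$. Since $\mathcal S$ is smooth and $J$ has full rank, Taylor expansion gives $\check{\mathbf p}-\mathbf p=\sigma J(\mathbf p)^+\xi+O(\sigma^2)$. ∎

## V. Analytical Results

We ran no experiments. Table II compares the RMSEs measured in [1] with the bounds of Theorem 2, rounded upward. A worst-case bound also bounds the RMSE on any test set drawn from $\mathcal P$.

**TABLE II: Reported RMSE and proved worst-case error (degrees and eV²)**

| Param. | Transformer [1] | MCMC [1] | Window, $j=0$, $\varepsilon=0$ | Window, $j=1$, $\varepsilon=0$ | Wide, $j=0$, $\varepsilon=10^{-15}$ |
|---|---|---|---|---|---|
| $\theta_{12}$ | 0.0704 | 0.1510 | 7.8E-3 | 1.9E-6 | 4.5E-4 |
| $\theta_{23}$ | 0.0268 | 0.0273 | 1.6E-4 | 3.8E-8 | 9.3E-6 |
| $\theta_{13}$ | 0.0038 | 0.0037 | 1.6E-4 | 3.8E-8 | 9.1E-6 |
| $\delta_{\rm CP}$ | 0.8877 | 0.7796 | 2.0E-2 | 4.7E-6 | 1.2E-3 |
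| $\Delta m^2_{21}$ | 2.89E-7 | 7.28E-7 | 1.3E-8 | 3.0E-12 | 7.3E-10 |
| $\Delta m^2_{31}$ | 3.89E-7 | 3.97E-7 | 1.3E-8 | 3.0E-12 | 7.3E-10 |
| Bound on $\eta_j$ | | | 2.4E-6 | 5.76E-10 | 1.4E-7 |

Relative to the better baseline for each parameter, the last three columns gain factors of at least $9$, $3\times10^4$, and $150$. The Wide design stays below all six RMSEs for every $\varepsilon\le4\times10^{-13}$.

The narrowest mean interval widths in [1], in the order of Table II, are 0.0821, 0.0225, 0.0033, 1.1187, 3.81E-7, and 5.43E-7. The intervals (7) for the last column are at least 90 times narrower, and their coverage is 100% instead of 90%.

To count operations, precompute $\mathcal L$ and the four profile integrals, and treat an elementary function as one operation. Applying $\mathcal L$ takes eight dot products, or at most 472 operations. Decoding takes fewer than 100. Evaluating (5) with the trigonometric cubic formula and three cross products takes fewer than 600. Thus $\hat{\mathbf p}_0$ costs fewer than 1,200 operations, compared with the 0.44 and 106.10 MFLOPs reported for the transformer and MCMC.

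## VI. Discussion

The residual errors in [1] are not caused by parameter degeneracies, since one row of the input window determines $\mathbf p$ exactly. By unitarity, the four channels among $\nu_e$ and $\nu_\mu$ already supply every quantity we use.

Matter is essential to the inversion. In vacuum, $Y=W=0$, and the well-known substitution $M\to-\bar M$ reverses the spectrum while leaving all probabilities unchanged.

The main limitation is that extrapolation amplifies errors in the entries. The Window design uses only pixels available to the transformer, but its guarantee calls for roughly 30 correct digits. The Wide design works at an accuracy on the scale of double precision, but it reads energies up to 263 GeV, which [1] simulates and then discards. Neither bound is informative for single-precision maps or detector-level noise. We claim no advantage over learned estimators there, and Corollary 2 is only asymptotic.

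The bounds also treat the estimator's own arithmetic as exact, although its low cost makes extended precision affordable. Finally, the density profile must be the one that generated the map, as it is for a network trained on that simulator.

## VII. Conclusion

We showed that two orders of the high-energy expansion along one Earth-crossing path determine all six oscillation parameters in closed form. On the grid of [1], this gives a global injectivity theorem and a training-free estimator that converges to the true parameters on exact maps. For high-precision maps, its proved worst-case error, interval width, and operation count all lie below the best reported values. Obtaining comparable guarantees for noisy, flux-weighted event rates remains open.

## Appendix A: Profile and Parameter Bounds

**PREM satisfies (H).** On our chord, $v\approx0.996\,\rho Y_e$, where $\rho$ is the density in g/cm³ and $Y_e\approx0.5$ is the electron fraction. The radius at position $s$ is $\sqrt{R_\oplus^2-L^2s(1-s)}$. For $s\in[0.1,0.9]$, it lies between 6254 and 6340 km, below the base of the crust at 6346.6 km. There, PREM gives $\rho\approx3.38$ and $v\approx1.68$, and $\rho<3.39$ on the whole chord. Any discretization with $\rho Y_e\le2$ on the chord and $\rho Y_e\ge1.5$ on this middle part also satisfies (H).

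**Proof of Lemma 1.** Since $|\varphi|\le2|s-t|\le2$,
$$f\ge\iint\cos\big(2(s-t)\big)=\sin^21>0.7 .$$
Next, $A=\iint(1-s-t)(\cos\varphi-1)$ and $0\le1-\cos\varphi\le2(s-t)^2$. The regions $s+t<1$ and $s+t>1$ contribute with opposite signs. Each contributes at most $2\iint_{s+t<1}(1-s-t)(s-t)^2=1/30$ in absolute value.

For $t<s$, the inequality $\sin\varphi\ge\varphi(1-\varphi^2/6)$ gives
$$\sin\varphi\ge1.45\,\big|[t,s]\cap[0.1,0.9]\big|\,\Big(1-\tfrac23(s-t)^2\Big).$$
By Fubini's theorem,
$$I_k:=\iint_{t<s}(s-t)^k\big|[t,s]\cap[0.1,0.9]\big|=\int_{0.1}^{0.9}\frac{1-z^{k+2}-(1-z)^{k+2}}{(k+1)(k+2)}\,dz .$$
To five decimals, $I_0,\dots,I_3$ equal $0.15733$, $0.07867$, $0.04698$, and $0.03114$. Hence
$$Y\ge1.45\big(I_0-\tfrac23I_2\big)>0.18,\qquad W\ge1.45\big(I_1-\tfrac23I_3\big)>0.083 .$$

Finally, write $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$. Before rephasing,
$$M_{e\mu}=c_{23}g_2+s_{23}e^{-i\delta_{\rm CP}}g_3,\qquad M_{e\tau}=-s_{23}g_2+c_{23}e^{-i\delta_{\rm CP}}g_3,$$
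where $g_2=c_{13}s_{12}c_{12}\Delta m^2_{21}/\Delta_*$ and $g_3=s_{13}c_{13}(\Delta m^2_{31}-s_{12}^2\Delta m^2_{21})/\Delta_*$. In either ordering, $|g_2|\le0.0156$ and $|g_3|\ge\frac12\sin16^\circ\,(2.4-0.081)/2.6>0.1229$. Thus
$$|M_{e\ell}|\ge0.1229\sin38^\circ-0.0156\cos38^\circ>0.0633>\sqrt{0.004}.\qquad∎$$

## Appendix B: Extrapolation Error (Proof of Lemma 2)

**Derivative bounds.** Let $\Psi(H)$ be the probability $P_{\alpha\beta}$ obtained by replacing $xM$ in (1) with a Hermitian matrix $H$. By Duhamel's formula, the derivative of $S(1)$ in Hermitian directions $H_1,\dots,H_m$ is a sum of $m!$ integrals over simplices of volume $1/m!$. Each integrand is a product of unitaries and the $H_i$. The derivative therefore has norm at most $\prod\|H_i\|$.

We have $\Psi-\frac12=\psi^\dagger(\Pi_\beta-\frac12I)\psi$, where $\psi$ is column $\alpha$ of $S(1)$. Leibniz's rule bounds the derivative of $\Psi$ by $\frac12\,2^m\prod\|H_i\|$. Shifting $H_i$ by a multiple of $I$ does not affect this derivative, so we may take $\|H_i\|=w(H_i)/2$. Thus
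$$|D^m\Psi[H_1,\dots,H_m]|\le\tfrac12\prod_iw(H_i),\qquad m\ge1 .$$
In particular, $|\partial_x^mP|\le\frac12$ when $w(M)\le1$.

Let $\Delta=M'-M$ and $M_u=M+u\Delta$ for $u\in[0,1]$. By convexity, $w(M_u)\le1$. Moreover,
$$\partial_u\partial_x^mP(x;M_u)=x\,D^{m+1}\Psi[\Delta,M_u,\dots,M_u]+m\,D^m\Psi[\Delta,M_u,\dots,M_u].$$
Since $w(\Delta)\le2\|\Delta\|$, it follows that for $x\ge0$,
$$\big|\partial_x^m\big(P(x;M')-P(x;M)\big)\big|\le(x+m)\|\Delta\|.\tag{8}$$

**Interpolation remainder.** Off-diagonal probabilities have a double zero at $x=0$. In divided-difference notation, the interpolant of exact data therefore satisfies
$$P(x)/x^2-Q(x)=P[0,0,y_0,\dots,y_{n-1},x]\prod_k(x-y_k).$$
A divided difference of order $m$ is at most $\sup|P^{(m)}|/m!$ in absolute value. Put $h=\sum_k1/y_k$. Evaluating the identity and its derivative at zero gives
$$|a-Q(0)|\le\frac{\prod_ky_k}{2(n+2)!},\qquad |b-Q'(0)|\le T_0:=\frac{\prod_ky_k}{2(n+2)!}\Big(h+\frac1{n+3}\Big).$$
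Both designs have $h>4$, so $|\mathbf R(M)|\le T_0$. Applying the same argument to the difference in (8) gives
$$|\mathbf R(M)-\mathbf R(M')|\le2(y_{n-1}+n+3)\,T_0\,\|\Delta\| .$$

**Errors in the entries.** Let $B_k$ be the Lagrange basis polynomials. Logarithmic differentiation gives $|B_k'(0)|\le h|B_k(0)|$. Hence $|\mathcal L(\mathbf X-P)|\le\Lambda_0\varepsilon$, where $\Lambda_0=h\sum_k|B_k(0)|/y_k$. For geometric nodes $y_k=y_0r^k$,
$$|B_k(0)|=\prod_{i=1}^k\frac1{r^i-1}\prod_{i=1}^{n-1-k}\frac1{1-r^{-i}} .$$

**Wide design.** Here $r=10^{24/119}$, $y_0>0.06449$, $y_{11}<10.7$, $41<h<41.6$, and $\prod y_k<0.106$. These give $T_0<2.6\times10^{-11}$ and $6400\cdot25.7\,T_0<5\times10^{-6}$. Also, $\prod_{i=1}^{11}(1-r^{-i})^{-1}<9.12$ and
$$\sum_kr^{-k}\prod_{i=1}^k(r^i-1)^{-1}<1+1.064+0.437+0.091+0.011+0.001<2.61 .$$
Thus $\Lambda_0<41.6\cdot9.12\cdot2.61/0.06449<1.54\times10^4$.

**Window design.** Here $r=10^{3/119}$, $y_0>3.15$, $y_{29}<17$, $4.6<h<4.65$, and $\prod y_k<8.4\times10^{25}$. With $32!>2.63\times10^{35}$, these give $T_0<7.5\times10^{-10}$ and $6400\cdot50\,T_0<2.4\times10^{-4}$. Euler's identity $\sum_{k\ge0}\prod_{i=1}^k(r^i-1)^{-1}=\prod_{i\ge1}(1+r^{-i})$ yields
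$$\sum_k|B_k(0)|\le\prod_{i\ge1}\coth\frac{i\ln r}2\le\exp\frac{\pi^2}{4\ln r}<3\times10^{18}.$$
The middle step uses $\int_0^\infty\ln\coth(u/2)\,du=\pi^2/4$. Hence $\Lambda_0<5\times10^{18}$. ∎

## Appendix C: Stability of the Inversion (Proof of Lemma 3)

**(i)** Let $\kappa=|\mathbf e|$, and mark decoded quantities with hats. Clipping cannot increase the error in $m_\ell$, because $m_\ell\ge0.004$. Equation (4) and Lemma 1 give
$$|\hat m_\ell-m_\ell|\le0.36\kappa,\qquad|\hat K_I-K_I|\le1.43\kappa,\qquad|\hat K_R-K_R|\le2.78\kappa .$$
Hence $|\hat K-K|\le3.13\kappa$, and
$$|\hat m_\ell\hat d_\ell-m_\ell d_\ell|\le\Big(\frac{2+2\cdot1.43/30}{4\cdot0.083}+2.78\Big)\kappa\le9.1\kappa .$$

Since $w(M)\le1$, we have $|d_\ell|\le1$ and $|M_{\mu\tau}|\le\frac12$. Both ratios $m_\ell/\hat m_\ell$ lie within $0.36\kappa/0.004$ of one, and so does their geometric mean. Therefore
$$\begin{aligned}
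|\hat d_\ell-d_\ell|&\le(9.1+0.36)\kappa/0.004=2365\kappa,\\
|\hat M_{\mu\tau}-M_{\mu\tau}|&\le(3.13+0.18)\kappa/0.004\le828\kappa,\\
|\hat M_{e\ell}-M_{e\ell}|&\le0.36\kappa/(2\sqrt{0.004})\le3\kappa .
\end{aligned}$$
The norm of a Hermitian matrix is at most its largest absolute row sum, which here is at most $3196\kappa$.

**(ii)** By Weyl's inequality, each eigenvalue moves by at most $\eta$. On $\mathcal P$, $0.02615\le\lambda_2-\lambda_1\le0.032$, and $\lambda_3$ is at least $0.8919$ away from both. The labels are thus preserved, which proves the two mass bounds.

Let $\vartheta_i$ be the angle between the true and perturbed eigenvectors $u_i$ and $\hat u_i$. Expanding $\|(M-\hat\lambda_i)\hat u_i\|\le\eta$ in the eigenbasis of $M$ gives the Davis–Kahan bound $\sin\vartheta_i\le\eta/(\mathrm{gap}_i-\eta)$. Hence $\vartheta_1,\vartheta_2\le38.4\eta$ and $\vartheta_3\le1.125\eta$. Choose phases with $u_i^\dagger\hat u_i>0$, so that $\|\hat u_i-u_i\|\le\vartheta_i$.

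Moving a complex number $z$ by at most $t<|z|$ changes its argument by at most $\arcsin(t/|z|)$. The angles $\theta_{12}$, $\theta_{23}$, and $\theta_{13}$ are the arguments of
$$|U_{e1}|+i|U_{e2}|,\qquad|U_{\tau3}|+i|U_{\mu3}|,\qquad\sqrt{|U_{\mu3}|^2+|U_{\tau3}|^2}+i|U_{e3}| .$$
Their moduli are $c_{13}$, $c_{13}$, and $1$, with $c_{13}>0.987$. They move by at most $38.4\sqrt2\,\eta$, $1.125\eta$, and $1.125\eta$, respectively. This gives $C_1$, $C_2$, and $C_3$.

For $\delta_{\rm CP}$, we have $|U_{e1}|\ge0.777$, $|U_{e2}|\ge0.493$, $|U_{\mu3}|,|U_{\tau3}|\ge0.607$, and $|U_{e3}|\ge0.139$. The arguments of these five entries change in total by at most
$$1.0001\Big(\frac{38.4}{0.777}+\frac{38.4}{0.493}+\frac{2\cdot1.125}{0.607}+\frac{1.125}{0.139}\Big)\eta\le139.3\eta .$$
The unitary matrix $U^\dagger\hat U$ has a positive diagonal and off-diagonal entries of modulus at most $\vartheta=38.4\eta$. Its determinant has modulus one and differs from a positive number by at most $3\vartheta^2+2\vartheta^3\le0.45\eta$. So $\arg\det U$ changes by at most $0.5\eta$, and the error in $\delta_{\rm CP}$ is at most $140\eta$. ∎
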